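# A short proof of half-space rigidity for pinched three-manifolds with convex boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia and Zheng proved that a complete Ricci-pinched three-manifold with pinched convex boundary and superquadratic volume growth is a Euclidean half-space. We give a short proof under a weaker volume hypothesis. It uses one harmonic function, the Neumann Green function with pole on the boundary, together with Bochner's formula and the classical Gauss–Bonnet theorem.

## 1. Introduction

Write $\mathrm{Sc}$ for the scalar curvature, $\mathbf n$ for the inward unit normal of $\partial M$, and $\mathrm{II}(X,Y)=\langle\nabla_XY,\mathbf n\rangle$.

**Theorem.** *Let $(M,g)$ be a complete connected Riemannian $3$-manifold with nonempty boundary. Suppose that for some $\varepsilon\in(0,1]$,*

$$\mathrm{Ric}\ge\varepsilon\,\mathrm{Sc}\,g\ge0\ \text{ on }M,\qquad \mathrm{II}\ge\varepsilon\,(\operatorname{tr}\mathrm{II})\,g\ge0\ \text{ on }\partial M,\tag{P}$$

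*and that for some, hence every, $q\in M$,*

$$\int_1^\infty |B_r(q)|^{-1/2}\,dr<\infty.\tag{V}$$

*Then $M$ is isometric to the Euclidean half-space $\mathbb R^3_+$.*

The main theorem of Xia and Zheng [XZ] assumes (P) and $C^{-1}r^{1+\alpha}\le|B_r(q)|\le Cr^{1+\alpha}$ for large $r$, with $\alpha\in(1,2]$. The lower bound alone implies (V), so the theorem above contains theirs.

### Previous results

Without boundary, a complete Ricci-pinched three-manifold is flat or compact. This was proved by Ricci flow, through work of Chen–Zhu [CZ], Lott [Lo], Deruelle–Schulze–Simon [DSS] and Lee–Topping [LT]. There are also proofs without Ricci flow under volume assumptions:

- Huisken–Koerber [HK] and Chen–Xu–Zhang [CXZ] treat $\alpha=2$.
- Benatti–Mantegazza–Oronzio–Pluda [BMOP] treat $\alpha>4/3$ with harmonic functions.
- Benatti–León Quirós–Oronzio–Pluda [BLOP] treat $\alpha>1$ with $p$-harmonic functions, for $p$ close to $1$.

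To my knowledge, the only earlier proof of the theorem with boundary is that of [XZ], which follows [BLOP]. It requires mixed Dirichlet–Neumann $p$-capacitary potentials, their regularisation and edge estimates, and a weak Gauss–Bonnet theorem obtained from curvature varifolds. It also requires Willmore estimates for small hemispheres, and it treats the boundary and the interior in separate stages.

### What is new

1. **Harmonic functions suffice for every $\alpha>1$.** For a Green function $u$, put $A(s)=\int_{\{u=s\}}|\nabla u|^2$ and $m=(A')^2/A$. We prove
$$\frac{dm}{d\log A}\ \ge\ \min\Big\{m,\ \frac\varepsilon2(8\pi-m)\Big\}.$$
If $m<8\pi$ somewhere, this gives $A'\le CA$ near $s=0$, which contradicts $A(0)=0$. The argument does not compare growth exponents, which is the step that forces $p\to1$ in [BLOP, XZ]. Since $u$ is smooth, Sard's theorem replaces the varifold theory.

2. **The pole lies on $\partial M$.** There is then no Dirichlet face and no edge. The bound $m\le8\pi$ follows from the leading term of $u$ at the pole, with no curvature expansion. The equality $m\equiv8\pi$ gives $\mathrm{Ric}=0$ and $\mathrm{II}=0$ together.

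No result of [XZ] and no pinching theorem is used. Apart from textbook material, we quote only the geodesic convexity statement at the start of Section 4.

### Borrowed ideas

Level-set integrals such as $A$ were studied in [CM, AFM, MW]. Combining Bochner's formula with Gauss–Bonnet on level sets follows Stern [St] and, for Neumann conditions, Bray–Stern [BS]. The Gauss–Bonnet dichotomy in Step 2 of Section 3 is due to [HK]. Its boundary version and the final doubling argument appear in [XZ]. Yan–Zhu [YZ] use a Neumann Green function with interior pole, and a related Cauchy–Schwarz inequality, to prove a compactness theorem.

## 2. The Green function and its level sets

Assume (P) and (V), and fix $o\in\partial M$.

**Proposition 1.** *There is a smooth function $u:M\setminus\{o\}\to(0,\infty)$ with $\Delta u=0$ and $\partial_{\mathbf n}u=0$ such that:*

*(a) $u\to\infty$ and $|\nabla u|/u^2\to1$ at $o$, and $u\to0$ at infinity;*

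*(b) $\int_{\{u=s\}}|\nabla u|=2\pi$ for every regular value $s$;*

*(c) $\nabla u$ and $\nabla^2u$ are square integrable outside any neighbourhood of $o$.*

This is standard linear theory and does not use pinching (compare [LY, YZ]). For completeness, Section 4 gives a direct proof. The model is $u=1/|x|$ on $\mathbb R^3_+$.

Every harmonic function with $\partial_{\mathbf n}u=0$ satisfies

$$\tfrac12\Delta|\nabla u|^2=|\nabla^2u|^2+\mathrm{Ric}(\nabla u,\nabla u),\qquad \tfrac12\partial_{\mathbf n}|\nabla u|^2=\mathrm{II}(\nabla u,\nabla u).\tag{1}$$

The first identity is Bochner's formula. In the second, both sides equal $\langle\nabla_{\nabla u}\nabla u,\mathbf n\rangle$, since $\nabla u$ is tangent to $\partial M$.

By (a), $u$ maps $M\setminus\{o\}$ properly onto $(0,\infty)$. Its regular values therefore form an open set, which has full measure by Sard's theorem. For regular $s$, the level $\Sigma_s=\{u=s\}$ is a smooth compact surface meeting $\partial M$ orthogonally along $\partial\Sigma_s$. It may be disconnected or nonorientable, and its boundary may be empty.

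Let $\nu=-\nabla u/|\nabla u|$. The second fundamental form of $\Sigma_s$ is $h=-\nabla^2u|_{T\Sigma_s}/|\nabla u|$, with trace $H$ and traceless part $\mathring h$. Since $\Delta u=0$,

$$-\partial_\nu|\nabla u|=\nabla^2u(\nu,\nu)=H|\nabla u|.\tag{2}$$

On the set of regular values, define the smooth functions

$$A(s)=\int_{\Sigma_s}|\nabla u|^2,\qquad J(s)=\int_{\Sigma_s}H|\nabla u|,\qquad W(s)=\int_{\Sigma_s}H^2,$$

$$D(s)=\int_{\Sigma_s}\Big(|\mathring h|^2+\big|\nabla^\Sigma\log|\nabla u|\big|^2+\mathrm{Ric}(\nu,\nu)\Big)+\int_{\partial\Sigma_s}\mathrm{II}(\nu,\nu).$$

Every term in $D$ is nonnegative. As $s\to\infty$, the surfaces $\Sigma_s$ shrink to $o$, so (a) and (b) give

$$A(s)/s^2\to2\pi.\tag{3}$$

**Lemma 2.** *$A$ extends to a continuous convex function on $[0,\infty)$ with $A(0)=0$. At regular values, $A'=J$ and $A''=\frac12W+D$.*

*Proof.* The vector field $X=|\nabla u|\nabla u$ is $C^1$ and tangent to $\partial M$. Its divergence vanishes at critical points of $u$, and equals $H|\nabla u|^2$ elsewhere by (2). Since $|X|=|\nabla u|^2$ and $|\operatorname{div}X|\le|\nabla u||\nabla^2u|$, both are integrable on $\{u<s\}$ by (c).

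Let $s$ be regular. Choose compactly supported cutoffs $\phi_k\uparrow1$ with $|\nabla\phi_k|\le1/k$, and apply the divergence theorem to $\phi_kX$ on $\{u\le s\}$. Letting $k\to\infty$ and using the coarea formula gives

$$A(s)=\int_{\{u<s\}}\operatorname{div}X=\int_0^sJ.$$

This formula defines the extension, and shows that $A(0)=0$ and $A'=J$.

Next let $f=(|\nabla u|^2+\kappa)^{1/2}$ with $\kappa>0$. Since $|\nabla f|\le|\nabla^2u|$, (1) gives

$$f\Delta f=|\nabla^2u|^2-|\nabla f|^2+\mathrm{Ric}(\nabla u,\nabla u)\ge0,\qquad f\,\partial_{\mathbf n}f=\mathrm{II}(\nabla u,\nabla u)\ge0.$$

For regular values $s<t$, the divergence theorem yields

$$\int_{\Sigma_t}(-\partial_\nu f)-\int_{\Sigma_s}(-\partial_\nu f)=\int_{\{s<u<t\}}\Delta f+\int_{\partial M\cap\{s<u<t\}}\partial_{\mathbf n}f\ \ge0.\tag{4}$$

As $\kappa\to0$, the left side tends to $J(t)-J(s)$ by (2). Thus $J$ is nondecreasing, and $A$ is convex.

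If all of $[s,t]$ is regular, we may take $\kappa=0$ in (4). Then $|\nabla^2u|^2-|\nabla f|^2=f^2|h|^2+|\nabla^\Sigma f|^2$, so

$$\Delta f=f\Big(\tfrac12H^2+|\mathring h|^2+|\nabla^\Sigma\log f|^2+\mathrm{Ric}(\nu,\nu)\Big),\qquad\partial_{\mathbf n}f=f\,\mathrm{II}(\nu,\nu).$$

The coarea formulas on $M$ and on $\partial M$ turn (4) into $J(t)-J(s)=\int_s^t(\frac12W+D)$. ∎

**Lemma 3.** *At every regular value,*

$$W-2D\ \le\ 8\pi\chi(\Sigma_s)\ \le\ W+\frac4\varepsilon D.$$

*Proof.* The inward conormal of $\Sigma_s$ is $\mathbf n$. Hence $\partial\Sigma_s$ has geodesic curvature $\mathrm{II}(\tau,\tau)$, where $\tau$ is its unit tangent. The Gauss equation and the Gauss–Bonnet theorem give

$$8\pi\chi(\Sigma_s)=W+\int_{\Sigma_s}\big(2\,\mathrm{Sc}-4\,\mathrm{Ric}(\nu,\nu)-2|\mathring h|^2\big)+4\int_{\partial\Sigma_s}\mathrm{II}(\tau,\tau).$$

For the lower bound, use $\mathrm{Sc}\ge\mathrm{Ric}(\nu,\nu)$ and $\mathrm{II}\ge0$. For the upper bound, drop the two nonpositive terms and use (P):

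$$\mathrm{Sc}\le\varepsilon^{-1}\mathrm{Ric}(\nu,\nu),\qquad\mathrm{II}(\tau,\tau)\le\operatorname{tr}\mathrm{II}\le\varepsilon^{-1}\mathrm{II}(\nu,\nu).\qquad∎$$

## 3. Proof of the theorem

At critical values, let $A'$ denote the right derivative. The function $A$ is convex, vanishes at $0$, and is positive at regular values. Hence $A>0$ and $A'>0$ on $(0,\infty)$. Set

$$m=\frac{(A')^2}{A}=4\big((\sqrt A)'\big)^2.$$

At regular values, Cauchy–Schwarz gives $J^2\le AW$, that is, $m\le W$. By Lemma 2,

$$m'=\frac{A'}{A}\,(2A''-m)=\frac{A'}{A}\,(W-m+2D)\ \ge0.\tag{5}$$

To pass across critical values we use the following fact.

> $(*)$ If the sum of a nondecreasing function and a locally Lipschitz function has nonnegative derivative almost everywhere, then it is nondecreasing.

It follows from Lebesgue's inequality $F(t)-F(s)\ge\int_s^tF'$ for nondecreasing $F$.

**Step 1: $m$ is nondecreasing and $m\le8\pi$.** Monotonicity follows from (5) and $(*)$, applied to $\log m=2\log A'-\log A$. Thus $\sqrt A$ is convex. By (3) its asymptotic slope is $\sqrt{2\pi}$. So $(\sqrt A)'\le\sqrt{2\pi}$, which means $m\le8\pi$.

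**Step 2: $m\ge8\pi$.** Let $s$ be regular, and apply Lemma 3 together with $m\le W$.

- If $\chi(\Sigma_s)\le0$, then $W-m+2D\ge2D\ge W\ge m$.
- If $\chi(\Sigma_s)\ge1$, then $W-m+2D\ge\frac\varepsilon2\big(W-m+\frac4\varepsilon D\big)\ge\frac\varepsilon2(8\pi-m)$.

Suppose that $m(s_0)<8\pi$ for some $s_0>0$, and put $\delta=\frac\varepsilon2(8\pi-m(s_0))>0$. By (5) and the monotonicity of $m$,

$$m'\ge\frac{A'}A\min\{m,\delta\}\qquad\text{at all regular }s<s_0.$$

So the function $\Phi=\log m+m/\delta-\log A$ satisfies

$$\Phi'=\Big(\frac1m+\frac1\delta\Big)m'-\frac{A'}A\ge0$$

almost everywhere on $(0,s_0)$. By $(*)$, it is nondecreasing on $(0,s_0]$. On that interval,

$$\Big(\frac{A'}A\Big)^2=\frac mA\le e^{\Phi}\le e^{\Phi(s_0)}.$$

Thus $\log A$ is Lipschitz on $(0,s_0]$. This contradicts $A(s)\to0$ as $s\to0$.

**Step 3: $\mathrm{Ric}=0$ and $\mathrm{II}=0$.** We now know that $m\equiv8\pi$, so $A=2\pi s^2$. By (5), $W=m$ and $D=0$ at every regular value.

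On a regular level, equality in Cauchy–Schwarz gives $H=(A'/A)|\nabla u|=2|\nabla u|/u$, and $D=0$ gives $\nabla^\Sigma|\nabla u|=0$. By (2),

$$\nabla|\nabla u|=H\,\nabla u=\frac{2|\nabla u|}{u}\,\nabla u.$$

Hence the differential of the smooth function $|\nabla u|^2/u^4$ vanishes on all regular levels. These are dense in $\{\nabla u\ne0\}$ by Sard's theorem. The differential also vanishes wherever $\nabla u=0$. So $|\nabla u|^2/u^4$ is constant on the connected set $M\setminus\{o\}$, and the constant is $1$ by (a).

It follows that every value is regular. Since $D\equiv0$, we have $\mathrm{Ric}(\nu,\nu)=0$ on $M\setminus\{o\}$ and $\mathrm{II}(\nu,\nu)=0$ on $\partial M\setminus\{o\}$. By (P), the nonnegative tensors $\mathrm{Ric}$ and $\mathrm{II}$ have zero trace there. They therefore vanish, also at $o$ by continuity.

**Step 4: identification of $M$.** Since $\dim M=3$, the manifold $M$ is flat, with totally geodesic boundary. Its double is then a smooth complete flat manifold $\mathbb R^3/\Gamma$ satisfying (V).

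A nontrivial element of $\Gamma$ has no fixed point. In suitable coordinates it is $(x',x_3)\mapsto(Qx',x_3+\ell)$, with $Q\in O(2)$ and $\ell>0$. The ball of radius $r$ about the image of the origin would then have volume at most $\pi\ell r^2$, contrary to (V). So the double is $\mathbb R^3$.

The surface $\partial M$ is the fixed set of the isometry exchanging the two halves, so it is an affine plane. The interior of $M$ is one component of its complement. Thus $M$ is a half-space. ∎

**Remark.** The proof also works without boundary. Pass to an orientable cover and use an interior pole. The flux in (b) becomes $4\pi$ and $\chi(\Sigma_s)$ is even, so the threshold $8\pi$ for $m$ becomes $16\pi$. This removes the restriction $\alpha>4/3$ from the harmonic-function approach of [BMOP].

## 4. Proof of Proposition 1

We use only $\mathrm{Ric}\ge0$, $\mathrm{II}\ge0$ and (V). Write $\operatorname{av}_E$ for the average over a set $E$. Functions in $C_c^\infty(M)$ need not vanish on $\partial M$.

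We quote one standard fact (see [BCGS, Theorem 1.3]): *in a complete connected manifold with $\mathrm{II}\ge0$, any two interior points $x,y$ are joined by a minimizing geodesic $\gamma_{xy}:[0,1]\to M$ lying in the interior.*

As usual, $\gamma_{xy}$ is unique for almost every $y$. By Bishop's comparison theorem, the Jacobian of $\exp_x$ is nonincreasing along minimizing geodesics. Changing variables gives, for $F\ge0$ and $0<t\le1$,

$$\int_MF(\gamma_{xy}(t))\,dy\le t^{-3}\int_MF.$$

In particular $|B_r(x)|\le t^{-3}|B_{tr}(x)|$. By Cauchy–Schwarz, for any ball $E$,

$$\operatorname{av}_{y\in E}F(\gamma_{xy}(t))\le t^{-3/2}\,|E|^{-1/2}\,\|F\|_{L^2}.\tag{6}$$

Let $B_r=B_r(o)$, and put

$$\eta(r)=\sum_{j\ge0}2^jr\,|B_{2^jr}|^{-1/2}\le2\int_{r/2}^\infty|B_t|^{-1/2}\,dt.$$

By (V), $\eta(r)$ is finite and tends to $0$ as $r\to\infty$.

**The energy space.** We use the segment argument of [CC] and a dyadic sum, as in [XZ, Appendix B]. For $f\in C_c^\infty(M)$ and interior points $x\in B_r$, $y\in B_{2r}$,

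$$|f(x)|\le|f(y)|+3r\int_0^1|\nabla f|(\gamma_{xy}(t))\,dt.$$

Average over $x$ and $y$. Apply (6) in the variable $y$ when $t\ge\frac12$, and in the variable $x$, along the reversed geodesic, when $t\le\frac12$. Since $3\cdot2^{3/2}<9$,

$$\operatorname{av}_{B_r}|f|\le\operatorname{av}_{B_{2r}}|f|+9r\,|B_r|^{-1/2}\|\nabla f\|_{L^2}.$$

The averages over large balls tend to $0$, because $M$ has infinite volume. Iteration therefore gives

$$\operatorname{av}_{B_r}|f|\le9\,\eta(r)\,\|\nabla f\|_{L^2}.\tag{7}$$

Let $\mathcal H$ be the completion of $C_c^\infty(M)$ in the norm $\|\nabla f\|_{L^2}$. By (7) and the local Sobolev–Poincaré inequality, $\mathcal H$ embeds continuously in $L^6_{\rm loc}(M)$, and (7) holds on $\mathcal H$.

**Construction and behaviour at the pole.** Take Fermi coordinates $x$ centred at $o$. Thus $M$ is locally $\{x_3\ge0\}$, with $\mathbf n=\partial_3$ and $g_{ij}=\delta_{ij}+O(|x|)$. Let $u_0=\zeta(|x|)/|x|$, where $\zeta$ is a cutoff with small support that equals $1$ near $0$.

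Away from $o$ we have $\partial_{\mathbf n}u_0=0$ and $\Delta u_0=O(|x|^{-2})$. So the pointwise Laplacian $\Delta u_0$ is a compactly supported function in $L^{6/5}$. The Riesz representation theorem gives $v\in\mathcal H$ with

$$\int_M\langle\nabla v,\nabla f\rangle=\int_Mf\,\Delta u_0\qquad\text{for all }f\in\mathcal H.$$

By elliptic regularity, $u=u_0+v$ is smooth and harmonic on $M\setminus\{o\}$, with $\partial_{\mathbf n}u=0$.

Consider $v_\lambda(x)=\lambda v(\lambda x)$ on the half-annulus $\{\frac12<|x|<2,\ x_3\ge0\}$, with the metric $g_{ij}(\lambda x)$. These metrics converge smoothly to the Euclidean one as $\lambda\to0$. The function $v_\lambda$ satisfies the Neumann condition, its Laplacian is $O(\lambda)$, and its $L^6$ norm is $O(\lambda^{1/2})$.

The local $W^{2,6}$ estimate for the Neumann problem and the embedding $W^{2,6}\subset C^1$ give $|v_\lambda|+|\nabla v_\lambda|=O(\lambda^{1/2})$ on $\{|x|=1\}$. That is,

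$$u=|x|^{-1}+O(|x|^{-1/2}),\qquad\nabla u=\nabla|x|^{-1}+O(|x|^{-3/2}).\tag{8}$$

This proves the assertions of (a) at $o$.

**Integrability.** Let $\phi\ge0$ be Lipschitz with compact support in $M\setminus\{o\}$. Multiply Bochner's formula by $\phi^2$ and integrate by parts. By (1), the Ricci and boundary terms have the favourable sign, so

$$\int\phi^2|\nabla^2u|^2\le2\int\phi\,|\nabla\phi|\,|\nabla u|\,|\nabla^2u|,\qquad\text{hence}\qquad\int\phi^2|\nabla^2u|^2\le4\int|\nabla\phi|^2|\nabla u|^2.$$

Let $\rho=d(o,\cdot)$, take $\phi=(\min\{\rho-1,\,k-\rho\})_+$, and let $k\to\infty$. Since $\nabla v\in L^2(M)$, we obtain

$$\int_{\{\rho>2\}}\big(|\nabla u|^2+\rho^2|\nabla^2u|^2\big)<\infty.\tag{9}$$

This proves (c).

**Decay.** Let $z$ be an interior point with $\rho(z)=2r$ large, and let $U=B_r(z)$. Then $U\subset B_{3r}\setminus B_r$ and $u=v$ on $U$. Since $B_{3r}\subset B_{5r}(z)$, we also have $|U|\ge5^{-3}|B_{3r}|$.

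For an interior point $y\in U$, apply Taylor's formula $\psi(0)=\psi(1)-\psi'(1)+\int_0^1t\psi''(t)\,dt$ to $\psi=u\circ\gamma_{zy}$:

$$|u(z)|\le|v(y)|+r|\nabla u|(y)+r^2\int_0^1t\,|\nabla^2u|(\gamma_{zy}(t))\,dt.$$

Average over $y\in U$, and use (6) with $F=|\nabla^2u|\mathbf 1_U$. Since $\int_0^1t^{-1/2}\,dt=2$,

$$|u(z)|\le\operatorname{av}_U|v|+r\,|U|^{-1/2}\big(\|\nabla u\|_{L^2(U)}+2r\|\nabla^2u\|_{L^2(U)}\big).$$

By (7) and (9), the right side is at most $C\eta(3r)$, with $C$ independent of $z$. The bound extends to boundary points by continuity, so $u\to0$ at infinity.

**Positivity and flux.** If $u\le0$ somewhere, then $u$ attains its minimum on $M\setminus\{o\}$. The strong maximum principle and Hopf's lemma exclude this, so $u>0$.

Finally, let $s$ be a regular value. By the divergence theorem and the Neumann condition, $\int_{\{u=s\}}|\nabla u|$ equals the outward flux of $-\nabla u$ through every sufficiently small coordinate hemisphere about $o$. By (8), that flux tends to $2\pi$. This proves (b). ∎

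## References

[AFM] V. Agostiniani, M. Fogagnolo, L. Mazzieri, *Sharp geometric inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature*, Invent. Math. 222 (2020).

[BCGS] R. Bartolo, E. Caponio, A. V. Germinario, M. Sánchez, *Convex domains of Finsler and Riemannian manifolds*, Calc. Var. Partial Differential Equations 40 (2011); arXiv:0911.0360.

[BLOP] L. Benatti, A. León Quirós, F. Oronzio, A. Pluda, *Nonlinear potential theory and Ricci-pinched 3-manifolds*, arXiv:2412.20281.

[BMOP] L. Benatti, C. Mantegazza, F. Oronzio, A. Pluda, *A note on Ricci-pinched three-manifolds*, arXiv:2409.05078.

[BS] H. Bray, D. Stern, *Scalar curvature and harmonic one-forms on three-manifolds with boundary*, arXiv:1911.06803.

[CC] J. Cheeger, T. H. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996).

[CM] T. H. Colding, W. P. Minicozzi II, *Ricci curvature and monotonicity for harmonic functions*, arXiv:1209.4669.

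[CXZ] Z. Chen, G. Xu, S. Zhang, *Integrals and rigidity on manifolds with nonnegative Ricci curvature*, arXiv:2602.10393.

[CZ] B.-L. Chen, X.-P. Zhu, *Complete Riemannian manifolds with pointwise pinched curvature*, Invent. Math. 140 (2000).

[DSS] A. Deruelle, F. Schulze, M. Simon, *Initial stability estimates for Ricci flow and three dimensional Ricci-pinched manifolds*, arXiv:2203.15313.

[HK] G. Huisken, T. Koerber, *Inverse mean curvature flow and Ricci-pinched three-manifolds*, J. Reine Angew. Math. 814 (2024).

[Lo] J. Lott, *On 3-manifolds with pointwise pinched nonnegative Ricci curvature*, Math. Ann. 388 (2024).

[LT] M.-C. Lee, P. M. Topping, *Three-manifolds with non-negatively pinched Ricci curvature*, arXiv:2204.00504.

[LY] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).

[MW] O. Munteanu, J. Wang, *Comparison theorems for three-dimensional manifolds with scalar curvature bound*, arXiv:2105.12103.

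[St] D. Stern, *Scalar curvature and harmonic maps to $S^1$*, arXiv:1908.09754.

[XZ] C. Xia, J. Zheng, *Ricci-pinched 3-manifolds with second-fundamental-form-pinched boundary*, arXiv:2609.23261.

[YZ] Z. Yan, X. Zhu, *Nonnegative Ricci curvature and uniformly convex boundary forces compactness*, arXiv:2605.31477.
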